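```latex
\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title[Complex Lie groups as automorphism groups]
{Stein manifolds whose automorphism group is a complex Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the full automorphism group of a Stein manifold of dimension at
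least two can be a complex Lie group of any finite dimension, acting
holomorphically. A connected commutative complex Lie group occurs in this way
if and only if it is a vector group, and all vector groups occur in dimension
four. For Stein surfaces the only non-trivial connected group that occurs
is $(\CC,+)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bochner and Montgomery proved in \cite{BM47} that the automorphism group of a
compact complex manifold is a complex Lie group. For a Kobayashi hyperbolic
manifold it is a real Lie group, and Winkelmann \cite{Wi04} and Kan \cite{Ka07}
realized every connected real Lie group on a hyperbolic Stein manifold. On
such a manifold, however, every holomorphic action of a connected complex Lie
group is trivial. For Stein manifolds with a transitive holomorphic action,
Huckleberry and Isaev obtained the following result.

\begin{theorem}[{\cite[Theorem~1.1]{HI09}}]\label{thm.HI}
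If a connected complex Lie group acts holomorphically and transitively on a
Stein manifold $X$ of dimension at least two, then the complete holomorphic
vector fields on $X$ generate an infinite-dimensional Lie algebra. In
particular, $\Aut(X)$ is not a Lie group.
\end{theorem}

\begin{remark}
Certain unbounded Reinhardt domains carry a holomorphic $\CC$-action and have
a finite-dimensional automorphism group \cite{Sh91}. That group contains a
compact torus and is not complex. In the algebraic setting, a
finite-dimensional automorphism group of an irreducible affine variety of
dimension at least two has a torus as its identity component \cite{Kr17}.
\end{remark}

All manifolds in this article are connected, and $\Aut(X)$ is the group of
holomorphic automorphisms with the compact-open topology. We say that a complex
Lie group $G$ \emph{is the automorphism group of $X$} if there is a holomorphic
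action $G\times X\to X$ that induces an isomorphism of topological groups
$G\simeq\Aut(X)$. A \emph{vector group} is a group isomorphic to $(\CC^d,+)$
with $d\geq0$, and $G^\circ$ is the identity component of $G$.

The curves $\CC$ and $\CC^*$ have complex automorphism groups. The results
above leave open whether this happens in higher dimension: \emph{can a complex
Lie group of positive dimension be the automorphism group of a Stein manifold
of dimension at least two, and which groups can?} We answer the first question
affirmatively. We answer the second one for groups with commutative identity
component and finitely many components.

\begin{maintheorem}\label{main.A}
Let $G$ be a complex Lie group with finitely many components.
\begin{enumerate}
\item\label{A1} If $G$ is the automorphism group of a Stein manifold of
dimension at least two, then $G^\circ$ is simply connected and solvable.
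\item\label{A2} Assume that $G^\circ$ is commutative. Then $G$ is the
automorphism group of a Stein manifold of dimension at least two if and only
if $G^\circ$ is a vector group.
\item\label{A3} The group $\CC$ occurs in every dimension $n\geq2$, and for
each $d\geq2$ the group $\CC^d$ occurs in every dimension $n\geq4$.
\end{enumerate}
\end{maintheorem}

Part~\eqref{A1} is proved in Proposition~\ref{prop.solvable}, and
parts~\eqref{A2} and~\eqref{A3} in Corollary~\ref{cor.realization}. Thus tori,
the only connected groups that are possible for affine varieties, never occur
for Stein manifolds unless they are trivial. In dimension two no commutativity
assumption is needed:

\begin{maintheorem}\label{main.B}
A complex Lie group $G$ with finitely many components is the automorphism group
of a Stein surface if and only if $G^\circ$ is trivial or isomorphic to $\CC$.
\end{maintheorem}

This follows from Corollary~\ref{cor.realization} and
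Theorem~\ref{thm.surfaces}. The latter also strengthens Theorem~\ref{thm.HI}
for surfaces, as far as the group is concerned: any faithful holomorphic action
of a connected group of dimension at least two prevents $\Aut(X)$ from being a
Lie group. The restrictions in both main theorems fail without the Stein
condition, see Sect.~\ref{sec.counterexamples}. In dimension at least three our
classification is not complete. We do not know whether a non-commutative
identity component can occur, nor whether $\CC^d$ with $d\geq2$ occurs in
dimension three.

The obstacle to finite-dimensionality is that a complete vector field stays
complete when it is multiplied by a first integral; this is the mechanism of
\cite[Sect.~2]{HI09}. Multiplying by the monomials $f_1^if_2^{m-i}$ in two
semi-invariants of equal weight gives a vector group of dimension $m+1$, as in
the proof of \cite[Proposition~7.3]{RvS19}. We obtain Main
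Theorem~\ref{main.A} by arranging that exactly one degree $m$ is allowed. To do
so we twist a ball and an affine line over a compact curve by a unitary
character of infinite order. That such a twist destroys holomorphic functions
goes back to Grauert \cite{Gr63}. A translation cocycle then makes the total
space Stein, and its dependence on the point of the ball removes the rotations.

When the ball is a point, the Stein property is known. Complements of curves
with flat normal bundle were studied by Ueda \cite{Ue83}, and a remark in
\cite{IT10}, credited to Miebach, states that non-trivial principal
$\CC$-bundles over compact Riemann surfaces are Stein. The example with group
$\CC$ in dimension two follows quickly from that fact. Exhaustions built from
harmonic sections are due to Diederich and Ohsawa \cite{DO85}; see also
Takakura \cite{Ta26}. The proof of Main Theorem~\ref{main.B} uses period
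functions in the manner of Suzuki \cite{Su77}, and a quotient curve in the
manner of Stein \cite{St56}. We prove the versions that we need.

\section{Complete vector fields and first integrals}

Throughout this section $X$ is a Stein manifold of dimension $n\geq2$. A
holomorphic vector field $V$ is \emph{complete} if its flow $\varphi_t$ is
defined for all $t\in\CC$. A \emph{first integral} of $V$ is a non-constant
function $f$ with $Vf=0$. The flow is \emph{periodic} if $\varphi_t=\id$ for
some $t\neq0$.

\begin{lemma}[{cf. \cite[Sect.~2]{HI09}}]\label{lem.integral}
If a non-zero complete vector field on $X$ has a holomorphic first integral,
then $\Aut(X)$ is not a Lie group.
\end{lemma}

\begin{proof}
Let $V$ be the field and $f$ the first integral. To a polynomial $p$ of degree
less than $k$ we assign the automorphism $x\mapsto\varphi_{p(f(x))}(x)$. This
is a continuous homomorphism $\CC^k\to\Aut(X)$. If its kernel contains all real
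multiples of $p$, then $p(f)V=0$ and so $p=0$. Hence the kernel is discrete. A
Lie group receiving such a homomorphism has dimension at least $2k$, and $k$ is
arbitrary.
\end{proof}

\begin{lemma}\label{lem.periodic}
If a non-zero complete vector field on $X$ has periodic flow, then $\Aut(X)$ is
not a Lie group.
\end{lemma}

\begin{proof}
The flow defines a non-trivial $\CC^*$-action. By Lemma~\ref{lem.integral} we
may assume that all invariant holomorphic functions are constant. Every
$h\in\OO(X)$ has a locally uniformly convergent expansion
$h(t\cdot x)=\sum_{k\in\ZZ}t^kh_k(x)$, where $h_k$ is homogeneous of weight $k$.

Suppose that there are non-zero homogeneous functions $f_1$, $f_2$ of weights
$a>0$ and $-b<0$. Then $f_1^bf_2^a$ is a non-zero constant, so $f_1$ has no
zeros. For $h$ of weight $k$ the function $h^af_1^{-k}$ is constant, whence
$dh\wedge df_1=0$. By the expansion this holds for all $h\in\OO(X)$, which is
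impossible on a Stein manifold of dimension at least two.

After replacing $t$ by $t^{-1}$ we may therefore assume that there are no
negative weights. Then $h(t\cdot x)$ tends to the constant $h_0$ as $t\to0$.
Applying this to a proper embedding of $X$, we see that $t\cdot x$ tends to a
point $o$ that is independent of $x$. Choose homogeneous functions of positive
weights that form local coordinates at $o$. They define an equivariant map
$X\to\CC^n$ that is biholomorphic near $o$. Since $\CC^*$ contracts $X$ to $o$
and $\CC^n$ to $0$, this map is bijective. Now Lemma~\ref{lem.integral} applies
to a constant vector field on $\CC^n$.
\end{proof}

\begin{proposition}\label{prop.solvable}
Assume that $\Aut(X)$ is a Lie group. Then every connected complex Lie group
$G$ that acts faithfully and holomorphically on $X$ is simply connected and
solvable.
\end{proposition}

\begin{proof}
The generator of a circle in $G$ would give a non-zero complete vector field
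with periodic flow. So by Lemma~\ref{lem.periodic} the group $G$ contains no
circle. Hence its maximal compact subgroups are trivial and $G$ is
contractible. Its Levi factor is trivial too, because a non-trivial complex
semisimple group contains a circle.
\end{proof}

\section{Forms and functions with unitary multipliers}\label{sec.multipliers}

In this section and the next two we fix the following data:
\begin{itemize}
\item a finite group $F$ and a character $\kappa\colon F\to U(1)$;
\item a finite-dimensional unitary $F$-module $E$, possibly zero, written as an
orthogonal sum of submodules $E=\bigoplus_{a\geq1}E_a$;
\item an integer $m\geq0$.
\end{itemize}
We choose orthonormal coordinates $\zeta_1,\ldots,\zeta_r$ on $E$ adapted to the
decomposition, and give the coordinates of $E_a$ the weight $a$. Let $P_j$ be
the space of polynomials on $E$ that are homogeneous of weighted degree $j$. It
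is finite-dimensional, and $P_0=\CC$.

Let $\DD$ be the unit disc and fix $g\geq\max\{3,|F|,r+1\}$. By a theorem of
Greenberg \cite{Gre63}, there is a torsion-free cocompact Fuchsian group
$\Lambda\subset\Aut(\DD)$ of genus $g$ that is contained in no larger Fuchsian
group. It maps onto a free group of rank $g$, and hence onto $F$. Let
$\Lambda'$ be the kernel of such a surjection $\Lambda\to F$ and put
$C=\DD/\Lambda'$. The normalizer of $\Lambda'$ in $\Aut(\DD)$ is a Fuchsian
group containing $\Lambda$, so
\begin{equation}\label{eq.AutC}
\Aut(C)=F.
\end{equation}
We also fix a character $\chi\colon\Lambda\to U(1)$ of infinite order. Its
restriction to $\Lambda'$ has infinite order as well. The group $\Lambda$ acts
on $\DD\times E$ by
\[
\gamma(z,\zeta)=(\gamma z,\rho(\gamma)\zeta),\qquad
\rho(\gamma)\zeta=\chi(\gamma)^a\,(\gamma\cdot\zeta)\quad\text{for }\zeta\in E_a,
\]
where the dot is the action through $F$. The representation $\rho$ is unitary.
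We put $\varepsilon=\kappa\chi^m$.

\begin{lemma}\label{lem.Liouville}
Let $B\subset E$ be a ball centred at $0$. Let $R$ be a smooth complex function
on $\DD\times B$ that is harmonic in $z$ and holomorphic in $\zeta$. If
$R\circ\gamma=\chi(\gamma)^jR$ for all $\gamma\in\Lambda'$, then $R$ is
independent of $z$ and lies in $P_j$.
\end{lemma}

\begin{proof}
Write $R=\sum_IR_I(z)\zeta^I$, and let $a(I)$ be the weighted degree of
$\zeta^I$. Each $R_I$ is harmonic, and
$R_I(\gamma z)=\chi(\gamma)^{j-a(I)}R_I(z)$ for $\gamma\in\Lambda'$. So
$|R_I|^2$ descends to a subharmonic function on the compact curve $C$, and is
therefore constant. Its Laplacian is $2|\nabla R_I|^2$, so $R_I$ is constant.
Since $\chi|_{\Lambda'}$ has infinite order, $R_I=0$ unless $a(I)=j$.
\end{proof}

\begin{lemma}\label{lem.forms}
There is a family $\eta(\zeta)=\eta_0+\eta_1(\zeta)$ of antiholomorphic
$1$-forms on $\DD$, with $\eta_1$ complex linear in $\zeta\in E$, such that
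\begin{enumerate}
\item $\eta_0\neq0$, and $\eta_1$ is injective on each $E_a$;
\item as a form on $\DD\times E$, it satisfies
$\gamma^*\eta=\varepsilon(\gamma)\eta$ for all $\gamma\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\geq0$ let $H_a$ be the space of antiholomorphic $1$-forms $\omega$ on
$\DD$ with $\gamma^*\omega=\chi(\gamma)^{m-a}\omega$ for all
$\gamma\in\Lambda'$. The formula
\[
\gamma\cdot\omega=\varepsilon(\gamma)\chi(\gamma)^{-a}(\gamma^{-1})^*\omega,
\qquad\gamma\in\Lambda,
\]
makes $H_a$ an $F$-module. Let $N$ be an irreducible $F$-module. An
$F$-homomorphism $N\to H_a$ is the same as an antiholomorphic $1$-form on
$\DD/\Lambda$ with values in a certain flat unitary bundle of rank $\dim N$. By
complex conjugation and Riemann--Roch, these forms make up a space of dimension
at least $(g-1)\dim N$. Thus every irreducible $F$-module occurs at least $g-1$
times in $H_a$.

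Since $g-1\geq\max\{1,r\}$, we can choose a non-zero $F$-invariant element
$\eta_0\in H_0$ and injective $F$-homomorphisms $\eta_1\colon E_a\to H_a$. Then
$\gamma^*\eta_0=\varepsilon(\gamma)\eta_0$, and for $\zeta\in E_a$ we have on
$\DD$
\[
\gamma^*\bigl(\eta_1(\rho(\gamma)\zeta)\bigr)
=\chi(\gamma)^a\gamma^*\bigl(\gamma\cdot\eta_1(\zeta)\bigr)
=\varepsilon(\gamma)\eta_1(\zeta).\qedhere
\]
\end{proof}

\section{A family of Stein manifolds}

Fix $\eta$ as in Lemma~\ref{lem.forms}. Choose a function
$h(z,\zeta)=h_0(z)+\sum_jh_j(z)\zeta_j$, with all coefficients antiholomorphic
on $\DD$, such that $\bar\partial h=\eta$. On $\DD\times E\times\CC$, with
holomorphic coordinates $(z,\zeta,w)$, put
\[
v=w-h(z,\zeta).
\]
In the smooth coordinates $(z,\zeta,v)$ we let $\Lambda$ act by
\[
\gamma(z,\zeta,v)=(\gamma z,\rho(\gamma)\zeta,\varepsilon(\gamma)v).
\]
This action is holomorphic. Indeed,
$w\circ\gamma=\varepsilon(\gamma)w+h\circ\gamma-\varepsilon(\gamma)h$, and
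$\bar\partial$ of the right-hand side is
$\gamma^*\eta-\varepsilon(\gamma)\eta=0$. The action is free and properly
discontinuous, because the action on $\DD$ is. For the ball
$B=\{|\zeta|<\delta\}$ we define
\[
X=(\DD\times B\times\CC)/\Lambda',\qquad M=(\DD\times B)/\Lambda'.
\]
Then $\dim X=r+2$, and $X\to M$ is a bundle of affine lines.

\begin{proposition}\label{prop.Stein}
If $\delta$ is small enough, then $X$ is Stein.
\end{proposition}

\begin{proof}
For a function $u$ and a $(1,0)$-vector $\xi=(\dot z,\dot\zeta,\dot w)$ we write
$\Lev(u)=\sum u_{j\bar k}\xi_j\bar\xi_k$. We measure $\dot z$ in the hyperbolic
metric and put $\theta=\partial v(\xi)$. Then $(\dot z,\dot\zeta,\theta)$ are
linear coordinates on the tangent space. Their norms are $\Lambda$-invariant,
as are $|v|$ and $|\zeta|$.

We have $\bar\partial v=-\eta$ and $\Lev(v)=-\eta_1(\dot\zeta)(\bar\xi)$. Hence
\begin{equation}\label{eq.Levi}
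\Lev(|v|^2)=|\theta|^2+|\eta(\bar\xi)|^2
-2\operatorname{Re}\bigl(\bar v\,\eta_1(\dot\zeta)(\bar\xi)\bigr).
\end{equation}
The form $i\bar\eta_0\wedge\eta_0$ descends to $C$ and has positive integral. So
it is cohomologous to a positive multiple of the hyperbolic area form. By the
$\partial\bar\partial$-lemma there are a smooth function $\beta\geq1$ on $C$
and a constant $c>0$ with
\[
|\eta_0(\bar\xi)|^2+\Lev(\beta)=3c|\dot z|^2.
\]
As $C$ is compact, there is $\delta_0>0$ such that
$|\eta(\bar\xi)|^2+\Lev(\beta)\geq2c|\dot z|^2$ for $|\zeta|\leq\delta_0$. For
the same reason, the last term of \eqref{eq.Levi} is bounded by a constant
times $|v|\,|\dot\zeta|\,|\dot z|$.

Put $U=|v|^2+\beta$, so that $U\geq1$ and $|v|\leq\sqrt U$. By the inequality of
arithmetic and geometric means, there is a constant $K$ such that for
$|\zeta|\leq\delta_0$
\[
\Lev(U)\geq|\theta|^2+c|\dot z|^2-KU|\dot\zeta|^2,\qquad
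|\partial U(\xi)|\leq K\sqrt U\,(|\theta|+|\dot z|).
\]
Let $\Psi=e^{(K+1)|\zeta|^2}U$. For $|\zeta|<\delta\leq\delta_0$ the product
rule gives
\[
e^{-(K+1)|\zeta|^2}\Lev(\Psi)\geq|\theta|^2+c|\dot z|^2+U|\dot\zeta|^2
-2K(K+1)\delta\,\sqrt U|\dot\zeta|\,(|\theta|+|\dot z|).
\]
The right-hand side is a quadratic form with constant coefficients in
$|\theta|$, $|\dot z|$ and $\sqrt U|\dot\zeta|$. It is positive definite for
small $\delta$. For such $\delta$ the function
$\Psi-\log(\delta^2-|\zeta|^2)$ is strictly plurisubharmonic on $X$. On each of
its sublevel sets $|v|$ is bounded and $|\zeta|$ stays away from $\delta$, so
it is an exhaustion. By Grauert's solution of the Levi problem \cite{Gr58},
$X$ is Stein.
\end{proof}

\section{Computation of the automorphism group}

We keep the manifold $X$ of the last section, with $\delta$ as in
Proposition~\ref{prop.Stein}. The group $F=\Lambda/\Lambda'$ acts on $X$. For
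$R\in P_m$ the translation
\[
(z,\zeta,w)\mapsto(z,\zeta,w+R(\zeta))
\]
commutes with $\Lambda'$ and so descends to $X$. Conjugation by $\gamma\in F$
replaces $R(\zeta)$ by $\kappa(\gamma)R(\gamma^{-1}\cdot\zeta)$. We obtain a
faithful holomorphic action of $P_m\rtimes F$ on $X$.

\begin{theorem}\label{thm.Aut}
The complex Lie group $P_m\rtimes F$ is the automorphism group of $X$.
\end{theorem}

\begin{proof}
Let $\Phi\in\Aut(X)$. Since $M$ is covered by a bounded domain, every
holomorphic map $\CC\to M$ is constant. So $\Phi$ permutes the fibres of
$X\to M$ and induces an automorphism of $M$.

The curve $\{\zeta=0\}\simeq C$ is the only irreducible compact curve in $M$.
Indeed, $|\zeta|^2$ is constant on any such curve by the maximum principle, so
$\zeta$ is constant on each irreducible component of its preimage in
$\DD\times B$. The preimage is therefore $\DD\times\rho(\Lambda')\zeta_0$ for
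some $\zeta_0$. It is a closed analytic curve, so the orbit of $\zeta_0$ is
finite. As all weights are positive and $\chi|_{\Lambda'}$ has infinite order,
we get $\zeta_0=0$.

Thus $\Phi$ induces an automorphism of $C$. By \eqref{eq.AutC} we may compose
$\Phi$ with an element of $F$ and assume that this automorphism is the
identity. Then $\Phi$ has a lift
\[
\tilde\Phi(z,\zeta,w)=
\bigl(z'(z,\zeta),\ \zeta'(z,\zeta),\ A(z,\zeta)w+b(z,\zeta)\bigr)
\]
to $\DD\times B\times\CC$ with $z'(z,0)=z$ and $\zeta'(z,0)=0$. The lift
normalizes $\Lambda'$. Since $\Lambda'$ acts faithfully on $\DD\times\{0\}$, it
commutes with $\Lambda'$.

Suppose that $z'\neq z$, and let $c_I(z)\zeta^I$ be a non-zero term of lowest
total degree in $z'-z$. From $z'\circ\gamma=\gamma\circ z'$ we get
\[
\chi(\gamma)^{a(I)}c_I(\gamma z)=\gamma'(z)c_I(z)
\qquad\text{for }\gamma\in\Lambda'.
\]
So $c_I$ defines a non-zero holomorphic section of the tensor product of $TC$
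with a flat line bundle. This bundle has negative degree, a contradiction.
Hence $z'=z$.

By Lemma~\ref{lem.Liouville}, applied to the components of $\zeta'$, we have
$\zeta'=u(\zeta)$ for an automorphism $u$ of $B$ that fixes $0$. Such an
automorphism is linear and unitary. It commutes with $\rho(\Lambda')$ and
therefore preserves each $E_a$. The function $A$ is $\Lambda'$-invariant, so it
is constant by the same lemma.

Now consider
\[
R=v\circ\tilde\Phi-Av=b(z,\zeta)+Ah(z,\zeta)-h(z,u\zeta).
\]
This function is harmonic in $z$ and holomorphic in $\zeta$, and
$R\circ\gamma=\chi(\gamma)^mR$ for $\gamma\in\Lambda'$. By
Lemma~\ref{lem.Liouville} it lies in $P_m$. In particular
\[
0=\bar\partial R=A\eta(\zeta)-\eta(u\zeta).
\]
At $\zeta=0$ this gives $A=1$, because $\eta_0\neq0$. Then
$\eta_1\circ u=\eta_1$, and the injectivity of $\eta_1$ on each $E_a$ gives
$u=\id$. Hence $b=R$, and $\Phi$ is the translation by $R\in P_m$.

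We have shown that $P_m\rtimes F\to\Aut(X)$ is bijective. It is a continuous
homomorphism of Polish groups, so it is a homeomorphism by the open mapping
theorem.
\end{proof}

\begin{corollary}\label{cor.realization}
Parts \eqref{A2} and \eqref{A3} of Main Theorem~\ref{main.A} hold, and so does
the ``if'' part of Main Theorem~\ref{main.B}.
\end{corollary}

\begin{proof}
A simply connected commutative complex Lie group is a vector group. So the
``only if'' part of \eqref{A2} follows from Proposition~\ref{prop.solvable}.

Conversely, let $G^\circ$ be a vector group and let $F=G/G^\circ$ be finite.
Since $H^2(F,G^\circ)=0$, we have $G\simeq G^\circ\rtimes F$ for a linear action
of $F$. Let $E=E_1$ be the dual module of $G^\circ$ with an invariant Hermitian
form, and take $\kappa=1$ and $m=1$. Then $P_1\simeq G^\circ$ as an $F$-module,
and Theorem~\ref{thm.Aut} proves \eqref{A2}.

For \eqref{A3} let $F$ be trivial and $\dim E=n-2$. The choice $m=0$ gives the
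group $\CC$. If $d\geq2$ and $n\geq4$, take $\dim E_1=2$, $\dim E_d=n-4$ and
$m=d-1$. Then the $d$ monomials $\zeta_1^i\zeta_2^{m-i}$ form a basis of $P_m$.

Finally take $E=0$, so that $X$ is a surface. For $m=1$ its automorphism group
is $F$. For $m=0$ it is $\CC\rtimes F$, where $F$ acts through the arbitrary
character $\kappa$.
\end{proof}

\section{Flows on Stein surfaces}

In this section and the next, $X$ is a Stein surface such that $\Aut(X)$ is a
Lie group. We fix a non-zero complete vector field $V$ with flow $\varphi_t$.
By Lemmas~\ref{lem.integral} and~\ref{lem.periodic}, the field $V$ has no
holomorphic first integral and its flow is not periodic.

If $V(x)\neq0$, then the isotropy group of $x$ in $\CC$ is discrete. It is
cyclic, since $X$ contains no compact curve. We call the orbit of $x$
\emph{free} if this group is trivial. We put $q(x)=0$ in that case, and
$q(x)=\tau^{-2}$ if the group is generated by $\tau\neq0$.

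\begin{lemma}\label{lem.bounded}
For every compact set $K\subset X$, the function $q$ is bounded on
$K\cap\{V\neq0\}$.
\end{lemma}

\begin{proof}
We have $V(\varphi_tx)=d\varphi_t(V(x))$. Integrating in a chart, we get
$\varphi_t(x)-x=tV(x)+O(|t|^2|V(x)|)$, locally uniformly in $x$. So the non-zero
periods are locally bounded away from zero.
\end{proof}

\begin{lemma}\label{lem.free}
Let $f$ be a meromorphic first integral of $V$. Let $X^*$ be the set where
$V\neq0$ and $f$ is a submersion to $\PP^1$. Then all orbits in $X^*$ are free.
\end{lemma}

\begin{proof}
Let $x_0\in X^*$ have isotropy group $\tau_0\ZZ\neq0$. Choose coordinates
$(x,y)$ centred at $x_0$ such that $V=\partial_x$ and $y$ is a function of $f$.
Near $x_0$ we have $\varphi_{\tau_0}(x,y)=(x+b(y),y)$ with $b(0)=0$, so
$\tau_0-b(y)$ is a period of the point $(x,y)$. It generates the isotropy group
near $x_0$. Otherwise, by Lemma~\ref{lem.bounded} and a passage to the limit,
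some $\tau_0/k$ with $k\geq2$ would be a period of $x_0$. Hence $q$ is
holomorphic near $x_0$.

If the orbit of $x_0$ is free, the same limit argument shows that $q(x)\to0$ as
$x\to x_0$. Thus $q$ is continuous on $X^*$ and holomorphic off its zero set.
By Rad\'o's theorem it is holomorphic on $X^*$, and by Lemma~\ref{lem.bounded}
it extends holomorphically to $X$. It is invariant and therefore constant. The
constant is zero, since the flow is not periodic.
\end{proof}

\begin{lemma}\label{lem.time}
Let $T$ be a connected Riemann surface and let $\sigma_1,\sigma_2\colon T\to X$
be holomorphic. Assume that the orbit of $\sigma_1(y)$ is free for $y$ outside
a discrete set, and that it contains $\sigma_2(y)$ for uncountably many $y$.
Then there is a meromorphic function $\tau$ on $T$ such that
$\sigma_2(y)=\varphi_{\tau(y)}(\sigma_1(y))$ away from the poles of $\tau$.
\end{lemma}

\begin{proof}
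The analytic set $\{(y,t)\mid\varphi_t(\sigma_1(y))=\sigma_2(y)\}$ in
$T\times\CC$ has at most one point over a general $y$, and its projection to
$T$ is uncountable. So it has an irreducible component that is a curve with
non-constant projection. The normalization of this curve maps generically
injectively to $T$, and hence injectively. The curve is therefore the graph of
a holomorphic function $\tau$ on an open set $U\subset T$. The graph is closed
in $T\times\CC$, so putting $\tau=\infty$ outside $U$ gives a continuous map
$T\to\PP^1$. By Rad\'o's theorem this map is holomorphic.
\end{proof}

\begin{proposition}\label{prop.sections}
Let $f$ be a meromorphic first integral of $V$. Then there are a compact
connected Riemann surface $S$, a finite open cover $(U_i)$ of $S$, holomorphic
maps $\sigma_i\colon U_i\to X$ that avoid the indeterminacy points of $f$, and
a holomorphic cocycle $(\tau_{ij})$, such that
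\[
\sigma_i=\varphi_{\tau_{ij}}\circ\sigma_j\quad\text{on }U_i\cap U_j
\]
and such that the functions $f\circ\sigma_i$ glue to a non-constant map
$S\to\PP^1$.
\end{proposition}

\begin{proof}
Let $X'$ be the complement of the discrete singular set of the foliation
defined by $V$. Around each point of $X'$ choose a coordinate bidisc $(x,y)$ on
which $f$ equals $y^k$, for some $k\geq1$, up to a M\"obius transformation. We
may assume that $V$ does not vanish identically on the disc $T=\{x=0\}$. For $y$
outside a discrete set, the plaque at height $y$ with the zeros of $V$ removed
is connected. It then lies in a single orbit, which is free by
Lemma~\ref{lem.free}.

For two such discs, $\{f(y_1)=f(y_2)\}$ is a curve in $T_1\times T_2$. Call one
of its irreducible components \emph{good} if $y_1$ and $y_2$ lie on one orbit
for uncountably many of its points. By Lemma~\ref{lem.time}, this then holds
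outside a discrete subset of its normalization. Write $y_1\sim y_2$ if
$(y_1,y_2)$ lies on a good component. Equivalently, there are non-constant
germs $a_i\colon(\CC,0)\to(T_i,y_i)$ such that $a_1(u)$ and $a_2(u)$ lie on one
orbit for all small $u\neq0$. Two non-constant germs through the same point of
a disc have a common reparametrization. Hence $\sim$ is an equivalence relation
on the disjoint union of the discs.

The graph of $\sim$ is closed, and both of its projections are open. So the
quotient map is open and the quotient $S_0$ is Hausdorff. On a single disc $T$
the components of the curve are the lines $y_2=\omega y_1$ with $\omega^k=1$,
and the good ones correspond to a subgroup $\mu$ of the $k$-th roots of unity.
The discs $T/\mu$ are thus charts of $S_0$. The changes of charts preserve $f$
and are therefore holomorphic. The maps $(x,y)\mapsto y$ glue to a surjective
holomorphic map $X'\to S_0$, so $S_0$ is a connected Riemann surface.

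If $S_0$ were non-compact, it would carry a non-constant holomorphic function.
Its pull-back would extend to a holomorphic first integral on $X$ by Hartogs'
theorem. Hence $S_0$ is compact, and finitely many charts $T/\mu$ cover it.
Each map $T\to T/\mu$ is branched at most over the centre. Choose a finite
connected branched covering $S\to S_0$ whose ramification indices over these
centres are divisible by all the orders $|\mu|$. One obtains it by extracting a
root of a meromorphic function with simple zeros at the centres.

The map $S\to S_0$ lifts locally to the discs $T\subset X$. This gives the maps
$\sigma_i$, and Lemma~\ref{lem.time} gives meromorphic functions $\tau_{ij}$.
They form a cocycle, because general orbits are free. After shrinking the cover
they have finitely many poles. We delete each pole from all but one of the sets
$U_i$ that contain it, and the cocycle becomes holomorphic.
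\end{proof}

\section{Complex Lie groups acting on Stein surfaces}

\begin{theorem}\label{thm.surfaces}
Let $X$ be a Stein surface such that $\Aut(X)$ is a Lie group. Then every
connected complex Lie group that acts faithfully and holomorphically on $X$ is
trivial or isomorphic to $\CC$.
\end{theorem}

By Proposition~\ref{prop.solvable} such a group is simply connected and
solvable. If its dimension is at least two, it contains a connected subgroup
$G$ of dimension two, which is again simply connected. Then $G$ is generated by
the flows $\varphi_s$ and $\psi_t$ of two complete fields $V$ and $W$ with
\[
\psi_t\varphi_s\psi_{-t}=\varphi_{e^{\lambda t}s},\qquad\lambda\in\{0,1\},
\]
and each element of $G$ is uniquely of the form $\varphi_s\psi_t$. We fix these
objects. The next two lemmas together show that they cannot exist, which proves
Theorem~\ref{thm.surfaces}.

\begin{lemma}
The fields $V$ and $W$ cannot be everywhere linearly dependent.
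\end{lemma}

\begin{proof}
Suppose that they are. Then $W=fV$ for a non-constant meromorphic function $f$.
If $\lambda=1$, the commutation relation shows that $Vf$ is a non-zero constant
$c$. On a general orbit $s\mapsto\varphi_s(x)$ we then have
$W=(f(x)+cs)\partial_s$. So the flow of $W$ is periodic, contrary to
Lemma~\ref{lem.periodic}.

Thus $G$ is commutative and $Vf=0$. Take $S$, $\sigma_i$ and $\tau_{ij}$ from
Proposition~\ref{prop.sections}, and write $f$ also for the induced map
$S\to\PP^1$. Let $\mathfrak g=\CC V\oplus\CC W$. For $u\in S$ let
$\ell_u\subset\mathfrak g$ be the line spanned by $W-f(u)V$, or by $V$ if
$f(u)=\infty$. The quotients $\mathfrak g/\ell_u$ form the line bundle
$L=f^*\OO_{\PP^1}(1)$, which has positive degree. The fields in $\ell_u$ vanish
at $\sigma_i(u)$, so the map
\[
U_i\times\mathfrak g\to X,\qquad(u,A)\mapsto\exp(A)\,\sigma_i(u)
\]
factors through $L|_{U_i}$. Glue the spaces $L|_{U_i}$ by the translations
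$\tau_{ij}V$. We obtain an affine line bundle $Y\to S$ with linear part $L$ and
a non-constant holomorphic map $Y\to X$.

The surface $Y$ is the complement of a section in a ruled surface. This section
has normal bundle $L^{-1}$, so its self-intersection is negative. By Grauert's
criterion \cite{Gr62} it contracts to a point of a compact normal surface. Every
holomorphic function on $Y$ extends across that point and is therefore
constant. This is impossible, because $X$ is Stein and $Y\to X$ is
non-constant.
\end{proof}

\begin{lemma}
The fields $V$ and $W$ cannot be linearly independent at any point.
\end{lemma}

\begin{proof}
Otherwise $Z=\{V\wedge W=0\}$ is a curve or empty. Its complement $\Omega$ is
connected and is a union of open orbits, so it is a single orbit
$Gx_0\simeq G/\Gamma$ with $\Gamma$ discrete. We use the covering
$\CC^2\to\Omega$, $(s,t)\mapsto\varphi_s\psi_t(x_0)$. In these coordinates
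\[
V=\partial_s,\qquad W=\lambda s\partial_s+\partial_t,
\]
and an element $\varphi_a\psi_b\in\Gamma$ acts as the deck transformation
$(s,t)\mapsto(s+ae^{\lambda t},t+b)$. The form $dt$ descends to a closed form
$\alpha$ on $\Omega$. Since $\alpha(V)=0$ and $\alpha(W)=1$, it is meromorphic
on $X$.

We claim that $V$ has a meromorphic first integral $f$ on $X$ whose restriction
to $\Omega$ is a submersion onto $\CC$ or $\CC^*$, each fibre being a single
free orbit of $V$. If $\Gamma$ is trivial, we take $f=t$. This function is
meromorphic on $X$, because its differential is. Assume now that $\Gamma$ is
non-trivial. By faithfulness it contains no non-trivial central element of $G$,
so $\lambda=1$.

\smallskip
\emph{The group $\Gamma$ is cyclic.} Suppose that $\Gamma$ meets
$\{\varphi_s\mid s\in\CC\}$ in a group generated by $\varphi_a$ with $a\neq0$.
Then $q=(ae^t)^{-2}$ on $\Omega$. By Lemma~\ref{lem.bounded} this extends to a
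holomorphic first integral on $X$, which is excluded. So
$\varphi_a\psi_b\mapsto b$ embeds $\Gamma$ into $\CC$. In particular $\Gamma$ is
commutative and all $V$-orbits in $\Omega$ are free. There are two cases.
\begin{enumerate}
\item[(i)] All elements of $\Gamma$ have $e^b=1$. Then $\Gamma$ is generated by
one element $\varphi_a\psi_b$ with $b\neq0$. As $\psi_b$ is central, $a\neq0$.
\item[(ii)] Some element has $e^b\neq1$. After a change of $x_0$ it lies in
$\{\psi_t\mid t\in\CC\}$, and this subgroup is its centralizer. So $\Gamma$ is
contained in this subgroup. As $X$ contains no compact curve, $\Gamma$ is
generated by one element $\psi_b$, and $e^b\neq1$.
\end{enumerate}
In both cases $f=e^{2\pi it/b}$ is a submersion $\Omega\to\CC^*$ whose fibres
are free orbits.

\smallskip
\emph{The function $f$ is meromorphic on $X$.} Since $df/f=2\pi i\alpha/b$, it
suffices to show that $\alpha$ has only simple poles. Near a general point of a
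polar curve, the foliation defined by $V$ is given by a coordinate $y$. As
$\alpha$ is closed and $\alpha(V)=0$, we have $\alpha=dy/c(y)$. So we may assume
that the polar curve is $\{y=0\}$ and that it coincides locally with $Z$. We
complete $y$ to coordinates $(x,y)$ with $V=y^k\partial_x$ for some $k\geq0$.
Let $\sigma(y)=(0,y)$.

In case (i) we have $\psi_b(p)=\varphi_{-ae^{t(p)}}(p)$ for $p\in\Omega$. By
Lemma~\ref{lem.time}, applied to $\sigma$ and $\psi_b\circ\sigma$, the function
$e^t\circ\sigma$ is meromorphic at $0$. So the pole of $\alpha$ is simple.

In case (ii) the map $(s,f)\colon\Omega\to\CC\times\CC^*$ is biholomorphic, and
$\psi_b(p)=\varphi_{(e^b-1)s(p)}(p)$. By Lemma~\ref{lem.time}, the function
$s_0=s\circ\sigma$ is meromorphic at $0$. We have
\[
s=xy^{-k}+s_0(y),\qquad W=A(x,y)\partial_x+c(y)\partial_y
\]
with $A$ holomorphic. Suppose that the pole of $\alpha$ is not simple, that is,
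$c(y)=O(y^2)$. On $\{x=0\}$ the equation $Ws=s$ reads
\[
A(0,y)y^{-k}+c(y)s_0'(y)=s_0(y).
\]
Comparing pole orders, we see that $y^ks_0(y)$ is holomorphic. For small
$y\neq0$ let $\tilde y$ be the image of $y$ under the time-$b$ map of
$c(y)\partial_y$. Then $\tilde y-y=bc(y)(1+o(1))$, so $\tilde y\neq y$ and
$\tilde y/y\to1$ as $y\to0$. It follows that
\[
\tilde x=\tilde y^k\bigl(s_0(y)-s_0(\tilde y)\bigr)\to0.
\]
Thus $(0,y)$ and $(\tilde x,\tilde y)$ are distinct points of $\Omega$ in our
chart. They have the same value of $s$. They also have the same value of $f$,
since $t$ increases by $b$ from $y$ to $\tilde y$. This contradicts the
injectivity of $(s,f)$, and the claim is proved.

\smallskip
\emph{Conclusion.} Since $V$ has no holomorphic first integral, $f$ has both a
zero curve and a polar curve on $X$. For each value in
$\PP^1\setminus f(\Omega)$, choose a disc through a general point of the
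corresponding curve that lies in $\Omega$ apart from its centre. Let $N\geq1$
be divisible by the orders of $f$ on these discs. Then every point of $\PP^1$
has a neighbourhood $U_i$ with a holomorphic map $\sigma_i\colon U_i\to X$ such
that $f(\sigma_i(u))=u^N$ and $\sigma_i(U_i\cap\CC^*)\subset\Omega$. We may
assume that all overlaps lie in $\CC^*$.

Since $f|_\Omega$ is a principal $\CC$-bundle, we have
$\sigma_i=\varphi_{\tau_{ij}}\circ\sigma_j$ for a holomorphic cocycle
$(\tau_{ij})$. As $H^1(\PP^1,\OO)=0$, we can write $\tau_{ij}=\tau_i-\tau_j$.
The maps $\varphi_{-\tau_i}\circ\sigma_i$ then glue to a non-constant
holomorphic map $\PP^1\to X$. This is impossible, because $X$ is Stein.
\end{proof}

\section{Two non-Stein surfaces}\label{sec.counterexamples}

The following examples show that Main Theorem~\ref{main.A}\eqref{A1} and Main
Theorem~\ref{main.B} fail for general non-compact surfaces.

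\begin{lemma}
Let $C$ be a compact Riemann surface of genus $g\geq3$ without non-trivial
automorphisms.
\begin{enumerate}
\item If $L$ is a line bundle on $C$ with $L^2$ non-trivial, then $\CC^*$ is
the automorphism group of the complement of the zero section in $L$.
\item The vector group $\CC^g$ is the automorphism group of the affine line
bundle given by a non-zero class in $H^1(C,K_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is hyperbolic, an automorphism of either surface permutes the fibres
over $C$. It therefore preserves each of them. In (1) it has the form
$w\mapsto aw^{\pm1}$ on the fibres. The exponent $-1$ would trivialize $L^2$,
and for the exponent $1$ the function $a$ is constant. In (2) it is affine on
the fibres. Its linear part is a constant that fixes the given class, and so
equals $1$. Hence it is the translation by an element of
$H^0(C,K_C)\simeq\CC^g$.
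\end{proof}

\begin{thebibliography}{RvS19}

\bibitem[BM47]{BM47} S. Bochner and D. Montgomery, \emph{Groups on analytic
manifolds}, Ann. of Math. \textbf{48} (1947), 659--669.

\bibitem[DO85]{DO85} K. Diederich and T. Ohsawa, \emph{Harmonic mappings and
disc bundles over compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci.
\textbf{21} (1985), 819--833.

\bibitem[Gr58]{Gr58} H. Grauert, \emph{On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem[Gr62]{Gr62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle
analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Gr63]{Gr63} H. Grauert, \emph{Bemerkenswerte pseudokonvexe
Mannigfaltigkeiten}, Math. Z. \textbf{81} (1963), 377--391.

\bibitem[Gre63]{Gre63} L. Greenberg, \emph{Maximal Fuchsian groups}, Bull. Amer.
Math. Soc. \textbf{69} (1963), 569--573.

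\bibitem[HI09]{HI09} A. Huckleberry and A. Isaev, \emph{Infinite-dimensionality
of the automorphism groups of homogeneous Stein manifolds}, Math. Ann.
\textbf{344} (2009), 279--291.

\bib
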